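\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Be}{\mathfrak{B}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\La}{\Lambda}
\allowdisplaybreaks

\begin{document}
\title[Degenerate spectra of Bethe algebras]{Tensor products and degenerate spectra of Bethe subalgebras of Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $N\geq 3$ we show that the Bethe subalgebra of the Yangian $Y(\gl_N)$, periodic or twisted by any regular diagonal matrix, has joint eigenspaces of arbitrarily large dimension on finite-dimensional simple modules. This disproves the perfect integrability conjecture, which holds for $N=2$. The modules come from tensor products indexed by matchings of the zeros and poles of a rational function. Their spectra are controlled by a reduction to two tensor factors at a time.
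\end{abstract}

\maketitle

\section{Introduction}
Let $N\geq 2$ and let $Y(\gl_N)$ be the Yangian of $\gl_N$. To a diagonal matrix $x=\mathrm{diag}(x_1,\dots,x_N)$, the \emph{twist}, is attached a commutative subalgebra $\Be(x)$. It is called the \emph{Bethe algebra} and is generated by the transfer matrices of the XXX spin chain. Throughout, either the $x_n$ are distinct and non-zero (the \emph{regular} case), or they all equal $1$ (the \emph{periodic} case). We ask whether the transfer matrices separate their joint eigenvectors in a finite-dimensional simple module.

\subsection{Background.}
A finite-dimensional module over a commutative algebra is \emph{perfectly integrable} if it is cyclic and the image of the algebra is Frobenius. Every joint eigenspace is then a line. This is the algebraic form of the expectation that a state of an integrable spin chain is determined by its conserved charges. Lu \cite{Lu} conjectured perfect integrability for a wide class of spin chains. For Yangians the conjecture reads as follows.
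\begin{itemize}
\item[(PI)] Let $E$ be a finite-dimensional simple $Y(\gl_N)$-module. In the regular case $E$ is a perfectly integrable $\Be(x)$-module. In the periodic case so is its subspace of $\gl_N$-singular vectors.
\end{itemize}

The analogue for Gaudin models is a theorem \cite{MTV1,FFR,Ry,Lu}. For Yangians, Mukhin--Tarasov--Varchenko \cite{MTV2} proved (PI) for simple tensor products of vector representations, with arbitrary spectral parameters. Their result also covers all simple modules when $N=2$ (Remark \ref{rem:two}). Super versions were obtained by Chernyak--Leurent--Volin \cite{CLV} for vector representations and by Lu--Mukhin \cite{LM1} for $\gl(1|1)$. Cyclic vectors are also known to exist in tensor products of skew modules with generic spectral parameters \cite{IMR}. To our knowledge, (PI) was undecided for every $N\geq 3$.

\subsection{Main results.}
Our main result (Theorem \ref{thm:main}) is the following.
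\begin{itemize}
\item[(1)] Let $N\geq 3$ and let $x$ be \emph{any} regular twist or the periodic one. For every $m$ there is a finite-dimensional simple $Y(\gl_N)$-module in which $\Be(x)$ has a joint eigenspace of dimension at least $m$. In the periodic case this already holds within the singular vectors.
\item[(2)] Consequently (PI) holds for $N=2$ and for no larger $N$.
\end{itemize}

One step, the reduction to pairs of factors, is suggested by Zhang's work \cite{Z} on tensor products over quantum affine superalgebras. There a simple module over the $q$-Yangian of $\gl(1,1)$ is encoded by a rational function. It splits into factors carrying one zero and one pole each, and questions on long tensor products are reduced to conditions on pairs of factors. For $\gl(1,1)$, every matching of the zeros with the poles gives the same module. For $\gl_3$ the factors are symmetric powers, and different matchings give different modules. We measure the difference on the spectrum of the Bethe algebra. Undoing one crossing of a matching removes a known part of the spectrum, and this is a statement about two factors (Theorem \ref{thm:crossing}). The theorems of \cite{Z} concern another algebra and are not quoted below.

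We apply the reduction to a matching whose $k$ crossings surround a polygon. This isolates a simple module whose spectrum, in a suitable family, has a singular point with a small partial resolution. The canonical bundle has degree $2k-8$ on the exceptional curve. The contravariant form makes the module a square root of the canonical bundle, which forces $k-3$ independent eigenvectors.

Some other ingredients are also borrowed. The description of spectra by Wronskians, and the use of the contravariant form, come from \cite{MTV1,MTV2}. Our varieties of lattices are convolution varieties in the affine Grassmannian. The polygon variety is of the kind attached by Fontaine--Kamnitzer--Kuperberg \cite{FKK} to an $A_2$ web with one internal face.

In \S\ref{sec:prelim} we collect facts on Yangian modules, and in \S\ref{sec:bethe} we recall the theorem of \cite{MTV2}. In \S\ref{sec:match} we compute the spectrum attached to a matching and prove the two-factor reduction. The main theorem is proved in \S\ref{sec:main}. The local geometry of the singular point is treated in Appendix \ref{sec:app}.

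\section{Preliminaries}\label{sec:prelim}
\subsection{The Yangian.}
We follow \cite{Mo}. The algebra $Y(\gl_N)$ is generated by the coefficients of series $T_{ij}(u)=\delta_{ij}+O(u^{-1})$ subject to
\[
(u-v)[T_{ij}(u),T_{kl}(v)]=T_{kj}(u)T_{il}(v)-T_{kj}(v)T_{il}(u).
\]
Its coproduct is $\Delta T_{ij}(u)=\sum_k T_{ik}(u)\otimes T_{kj}(u)$, and the coefficients of $u^{-1}$ span a copy of $\gl_N$. For increasing sequences $I=(i_1,\dots,i_m)$ and $J=(j_1,\dots,j_m)$, the quantum minor is
\[
t^I_J(u)=\sum_{\sigma\in\mathfrak S_m}\mathrm{sgn}(\sigma)\,T_{i_{\sigma(1)}j_1}(u)\cdots T_{i_{\sigma(m)}j_m}(u-m+1).
\]
One has $\Delta t^I_J(u)=\sum_{J'}t^I_{J'}(u)\otimes t^{J'}_J(u)$. The anti-involution $*:T_{ij}(u)\mapsto T_{ji}(u)$ sends $t^I_J(u)$ to $t^J_I(u)$.

The Grothendieck ring of finite-dimensional modules is commutative \cite{Kn}. A highest weight module, over $\BC$ or over a commutative ring of parameters, carries a symmetric \emph{contravariant form}, for which $y^*$ is adjoint to $y$. The form is non-degenerate at the parameters where the module is simple.

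\subsection{Symmetric powers.}
Let $\beta,\gamma\in\BC$ with $\gamma-\beta\in\BZ_{>0}$. Let $S(\beta,\gamma)$ be the space of homogeneous polynomials of degree $\gamma-\beta$ in $y_1,\dots,y_N$, with the action
\[
T_{ij}(u)\mapsto\delta_{ij}+\frac{y_i\partial_j}{u-\gamma}.
\]
Its highest weight is $(\frac{u-\beta}{u-\gamma},1,\dots,1)$, so we call $\beta$ its \emph{zero} and $\gamma$ its \emph{pole}. For $b\in\BC^d$ put $V(b)=\bigotimes_{i=1}^d S(b_i-1,b_i)$, a tensor product of vector representations. Then $S(\beta,\gamma)$ is a subquotient of $V(\beta+1,\dots,\gamma)$.

\begin{lem}\label{lem:pole}
On $S(\beta,\gamma)$, the operator $(u-\gamma)t^I_J(u)$ is polynomial in $u$.
\end{lem}
\begin{proof}
Take anticommuting variables $\theta_i$, and put $v=u-\gamma$, $\eta=\sum_i\theta_iy_i$ and $\delta_J=\sum_n(-1)^{n-1}\theta_{J\setminus j_n}\partial_{j_n}$. Then
\[
\sum_I\theta_I\,t^I_J(u)=\Big(\theta_{j_1}+\frac{\eta\partial_{j_1}}{v}\Big)\cdots\Big(\theta_{j_m}+\frac{\eta\partial_{j_m}}{v-m+1}\Big)=\theta_J+\frac{\eta\delta_J}{v}.
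\]
The last equality follows by induction on $m$ from $\eta\delta_J\eta=(-1)^{m-1}m\,\eta\theta_J$.
\end{proof}

We need the two-row case of the Jacobi--Trudi identity for Yangians \cite{BR,LM2}.

\begin{prop}\label{prop:JT}
For integers $\beta<\beta'<\gamma<\gamma'$, the element
\[
[S(\beta,\gamma)][S(\beta',\gamma')]-[S(\beta,\gamma')][S(\beta',\gamma)]
\]
of the Grothendieck ring is the class of a module, namely a two-row skew module.
\end{prop}

\begin{lem}\label{lem:simple}
Let $E_1,\dots,E_n$ be finite-dimensional simple modules. Suppose that the roots of the Drinfeld polynomials of $E_i$ lie in $z_i+\BZ$, with the $z_i$ distinct modulo $\BZ$. Then $E_1\otimes\dots\otimes E_n$ is simple.
\end{lem}
\begin{proof}
Up to a one-dimensional factor, $E_i$ is a quotient of a highest weight tensor product of fundamental modules with parameters in $z_i+\BZ$. The cyclicity criterion for such products constrains only the order of factors whose parameters differ by an integer \cite{NT,GT}. So the product of the $E_i$, in any order, is a highest weight module. Its $*$-dual is the product in the reverse order. Hence every non-zero submodule contains the highest weight vector.
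\end{proof}

\section{Bethe algebras and their spectra}\label{sec:bethe}
\subsection{The Wronski map.}
The algebra $\Be(x)$ is generated by the coefficients of
\[
B_m(u)=\sum_{|I|=m}x_{i_1}\cdots x_{i_m}\,t^I_I(u)\qquad(1\leq m\leq N).
\]
These are fixed by $*$. Let $\lambda=(\lambda_1,\dots,\lambda_N)$ be a partition of $d$. For a module $E$, let $E[\lambda]$ be the space of vectors of weight $\lambda$ in the regular case, and of singular vectors of weight $\lambda$ in the periodic case. It is stable under $\Be(x)$. The functor $E\mapsto E[\lambda]$ is exact on the modules that we consider, and a non-degenerate contravariant form stays non-degenerate on $E[\lambda]$.

Let $\Omega$ be the following $d$-dimensional affine space of tuples $p=(p_1,\dots,p_N)$ of monic polynomials. In the regular case, $\deg p_n=\lambda_n$. In the periodic case, $\deg p_n=\lambda_n+N-n$, and $p_n$ has no term of degree $\deg p_m$ for $m>n$. In both cases the coefficients of degree less than $\lambda_N$ are unconstrained.

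Let $W_p(u)$ be the monic multiple of $\det\big(x_n^{-j}p_n(u-j)\big)_{n,j=1}^N$. It has degree $d$. Let $c_1(u),\dots,c_N(u)$ be the rational functions such that each $f(u)=x_n^up_n(u)$ satisfies
\begin{equation}\label{eq:diff}
f(u)=\sum_{m=1}^N(-1)^{m-1}c_m(u)f(u-m).
\end{equation}

\begin{theorem}[\cite{MTV2}]\label{thm:MTV}
The coefficients of the expansions of the $c_m(u)$ at infinity generate $\BC[\Omega]$. The roots $b_1,\dots,b_d$ of any monic polynomial $W$ of degree $d$ can be ordered so that $V(b)$ is a highest weight module and $V(b)[\lambda]$ is isomorphic to the coordinate ring of the scheme $\{p\in\Omega: W_p=W\}$. Under this isomorphism $B_m(u)$ acts as multiplication by $c_m(u)$. If no two roots differ by $1$, any order will do.
\end{theorem}

In particular the map $p\mapsto W_p$ has finite fibres. The action on $V(b)$ is polynomial in $b$. So for every $b$, in every order, $\Be(x)$ acts on $V(b)[\lambda]$ through $\BC[\Omega]$, and $W_p(u)$ acts as $\prod_i(u-b_i)$.

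\subsection{Spectra of families.}
Let $E$ be a direct sum of subquotients of $V(b')$, with $b'\in\BC^\ell$ taken in any orders, and put $r=d-\ell$. Suppose that $p\in\Omega$ satisfies
\[
W_p(u)=\prod_{j=1}^\ell(u-b'_j)\prod_{i=1}^r(u-b_i).
\]
Let $m_E(p)$ be the dimension of the generalized eigenspace for $p$ in $(E\otimes V(b))[\lambda]$. For all other $p$ put $m_E(p)=0$. This number does not depend on the order of the $b_i$, and it is additive in the class of $E$. Put
\[
\Sp E=\{p\in\Omega: m_E(p)>0\}.
\]

\begin{lem}\label{lem:family}
Let $E(s)$ be a family of such modules on a fixed $\gl_N$-module, with the action and $b'$ polynomial in $s\in\BC^n$. The set $\{(s,p):p\in\Sp E(s)\}$ is closed. Each of its irreducible components has dimension $n+r$ and dominates the space of pairs $(s,b)$, with $b$ unordered. The multiplicity of a point is the sum of the multiplicities of the nearby points over any nearby $(s,b)$.
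\end{lem}
\begin{proof}
The family $(E(s)\otimes V(b))[\lambda]$ is a module over $\BC[\Omega]\otimes\BC[s,b]$ which is free of finite rank over $\BC[s,b]$. The set in question is the image of its support under a finite map. The last assertion is the continuity of the joint eigenvalues of commuting matrices.
\end{proof}

\section{Matchings of zeros and poles}\label{sec:match}
Until \S\ref{sec:higher} we take $N=3$. We fix $k\geq5$ and a partition $\lambda$ with $\lambda_3\geq 8k^2$.

A \emph{matching} $w$ is a partition of $\{1,\dots,2k\}$ into \emph{arcs} $(\beta_a,\gamma_a)$, with $0\leq a<k$ and $\beta_a<\gamma_a$. For $s\in\BC^k$ put
\[
M_w(s)=\bigotimes_a S(3\beta_a+s_a,\,3\gamma_a+s_a),\qquad
W_{w,s}(u)=\prod_a\prod_{n=3\beta_a+1}^{3\gamma_a}(u-s_a-n).
\]
Let $\ell=\deg W_{w,s}$, which is at most $3k^2$, and let $r=d-\ell$.

Call $s$ \emph{admissible} if no $s_a-s_{a'}$ is a non-zero integer of absolute value at most $7k$. Call $(s,b)$ admissible if moreover the $b_i$ are distinct and no $b_i-s_a$ is an integer of absolute value at most $7k$. Only admissible $s$ are used below.

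\subsection{Chains of lattices.}
Let $A=\BC[t]^3$. A \emph{lattice} is a submodule of finite colength in $A$. A \emph{hyperplane of $\La$ at $\sigma$} is a sublattice of $\La$ with quotient $\BC[t]/(t-\sigma)$; these form a projective plane.

When the $s_a$ are distinct, choose a hyperplane $A_a$ of $A$ at $s_a$ for each arc, and put
\begin{equation}\label{eq:chain}
\La_j=\bigcap_{a:\ \beta_a\leq j<\gamma_a}A_a\qquad(j\in\BZ).
\end{equation}
Let $Q_w$ be the closure of the set of these points $(s,\La)$, the lattices being viewed in Quot schemes. It is irreducible, and projective over the set of admissible $s$. Write $Q_w(s)$ for its reduced fibres. On all of $Q_w$, two consecutive lattices are nested with colength at most one, and $t$ acts on $A/\La_j$ with characteristic polynomial
\[
g_j(t)=\prod_{a:\ \beta_a\leq j<\gamma_a}(t-s_a).
\]

For $p\in\Omega$ and $i\in\BZ$ put
\[
\phi_i=\big(x_n^ip_n(t+i)\big)_{n=1}^3\in A,\qquad \Gamma_i=\langle\phi_i,\phi_{i-1},\phi_{i-2}\rangle\subseteq A.
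\]
The determinant of $\Gamma_i$ is a non-zero multiple of $W_p(t+i+1)$. Let $F_w\subseteq Q_w\times\Omega$ be defined by
\begin{equation}\label{eq:inc}
\phi_i\in\La_j\quad\text{whenever}\quad 3j-2\leq i\leq 3j+2.
\end{equation}

\begin{lem}\label{lem:bundle}
$F_w$ is a bundle of affine spaces over $Q_w$, and $W_{w,s}$ divides $W_p$ on it. Let $b$ be the roots of $W_p/W_{w,s}$, and let $\Sigma_w\subseteq F_w$ be the open subset where $(s,b)$ is admissible. Then $(s,\La,p)\mapsto(s,p)$ is an isomorphism of $\Sigma_w$ onto a locally closed subvariety of $\BC^k\times\Omega$, closed in the admissible locus.
\end{lem}
\begin{proof}
Put $g(t)=\prod_a(t-s_a)$, so that $gA\subseteq\La_j$. The polynomials $g(u-i)$ with $0\leq i\leq 6k$ are pairwise coprime. Since $\lambda_3$ is large, the classes of the corresponding $\phi_i$ modulo $gA$ can be prescribed independently. By \eqref{eq:inc}, each $\phi_i$ must lie in one lattice or in two nested ones. These are affine conditions of constant codimension, which proves the first claim.

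For $3j\leq i\leq3j+2$ we have $\Gamma_i\subseteq\La_j$, so $g_j(t)$ divides $W_p(t+i+1)$. This gives the divisibility. On $\Sigma_w$ the quotient $W_p(t+i+1)/g_j(t)$ vanishes at no $s_a$. Hence
\begin{equation}\label{eq:recover}
\La_j=\Gamma_{3j}+gA.
\end{equation}
The right side has constant colength, so it is a regular function of $(s,p)$ on the image. The image is closed in the admissible locus because $Q_w$ is projective over the $s$-space.
\end{proof}

We shall say that $p$ \emph{lies over} the chain \eqref{eq:recover}.

\begin{lem}\label{lem:generic}
Over every $\La\in Q_w(0)$ there is a point of $F_w$ for which the $b_i$ are not integers and are distinct modulo $\BZ$.
\end{lem}
\begin{proof}
The fibre is an affine space, and we impose countably many conditions. It suffices to show that each holds on a dense open subset. The bound on $\lambda_3$ lets us prescribe $p$ modulo $(u-i)^{k+1}$ for $0\leq i\leq 6k$, together with six further values or first derivatives.

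Let $i\in\BZ$ and $j=\lfloor i/3\rfloor$. The integer $i+1$ is not among the $b$'s exactly when $\phi_i,\phi_{i-1},\phi_{i-2}$ span $\La_j/t\La_j$. One of these vectors is $\phi_{3j}$, which is only required to lie in $\La_j$. The other two range over sublattices of $\La_j$ of colength at most one, whose images have dimension at least $2$. So a general choice spans.

Now let $c\notin\BZ$ and $n\geq1$. The equations $W_p(c)=W_p(c+n)=0$ are two distinct irreducible determinants in independent values of $p$, so they have codimension $2$. So do the equations $W_p(c)=W'_p(c)=0$. Letting $c$ vary gives a constructible subset of codimension at least $1$.
\end{proof}

\subsection{The spectrum attached to a matching.}
\begin{prop}\label{prop:spec}
Over admissible $(s,b)$, the following hold.
\begin{itemize}
\item[(1)] $p\in\Sp M_w(s)$ if and only if $(s,p)\in\Sigma_w$.
\item[(2)] Suppose that $Q_w\to\BC^k$ is smooth along an open subset $O$ of $Q_w(s)$. Then $m_{M_w(s)}=1$ on a dense open subset of the preimage of $O$ in $\Sigma_w$.
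\end{itemize}
\end{prop}
\begin{proof}
(1) First let the $s_a$ be distinct, and let $p\in\Sp M_w(s)$. By Lemma \ref{lem:pole} and the coproduct formula for minors, the poles of $c_m(u)$ are among the $3\gamma_a+s_a$ and the $b_i$. So $c_m(t+i)$ is regular at $t=s_a$ for $3\beta_a<i<3\gamma_a$. By \eqref{eq:diff}, $\Gamma_i\subseteq\Gamma_{i-1}$ after localizing at $s_a$. For $3\beta_a\leq i<3\gamma_a$ all these localizations have colength one, so they coincide. They define a hyperplane $A_a$, and \eqref{eq:inc} holds for the chain \eqref{eq:chain}.

By Lemma \ref{lem:family}, the whole spectrum over the admissible locus lies in $\Sigma_w$. It is not empty, by Pieri's rule and $\lambda_1\geq\ell$. So it has dimension $k+r$. The variety $\Sigma_w$ is irreducible and has finite fibres over the pairs $(s,b)$. Hence the two sets are equal.

(2) We first show that the multiplicity is $1$ at a general point of $\Sigma_w$. Take the $s_a$ distinct modulo $\BZ$. The scheme $\Omega_s=\{p: W_{w,s}\text{ divides }W_p\}$ is cut out by the $\ell$ equations
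\[
\det(\phi_i,\phi_{i-1},\phi_{i-2})\big|_{t=s_a}=0\qquad(3\beta_a\leq i<3\gamma_a).
\]
At a general point of the fibre of $F_w$ over $s$, the vectors $\phi_{i-1}(s_a)$ and $\phi_{i-2}(s_a)$ are independent. So the equation labelled $(a,i)$ has non-zero derivative in $\phi_i(s_a)$. It does not involve $\phi_{i'}(s_a)$ for $i'>i$, or the values at the other $s_{a'}$. The differentials are therefore independent, and $\Omega_s$ is smooth of dimension $r$ at this point.

By generic smoothness, the map $p\mapsto b$ on $\Omega_s$ is \'etale at such general points. So the fibre of the Wronski map is reduced there. By Theorem \ref{thm:MTV}, $p$ has multiplicity $1$ in a product of vector representations of which $M_w(s)\otimes V(b)$ is a subquotient. This proves the claim.

Now let $O$ be as in the statement. Then $\Sigma_w\to\BC^k$ is smooth along the preimage of $O$. That preimage is smooth of dimension $r$, so it is generically \'etale over the $b$-space. At such points $\Sigma_w$ is \'etale over the $(s,b)$-space. Lemma \ref{lem:family} then gives multiplicity $1$.
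\end{proof}

\subsection{Reduction to two factors.}
Two arcs $a,a'$ \emph{cross} if $\beta_a<\beta_{a'}<\gamma_a<\gamma_{a'}$. Let $w'$ be obtained by replacing them with $(\beta_a,\gamma_{a'})$ and $(\beta_{a'},\gamma_a)$. On the hyperplane $s_a=s_{a'}=\sigma$, the modules $M_w(s)$ and $M_{w'}(s)$ have the same zeros and poles.

Take the semisimple module whose class is given by Proposition \ref{prop:JT} for these two arcs. Shift it by $\sigma$ and tensor it with the other $k-2$ factors. This gives a polynomial family $D(s)$ on the hyperplane, with
\begin{equation}\label{eq:D}
[D(s)]=[M_w(s)]-[M_{w'}(s)].
\end{equation}

\begin{theorem}\label{thm:crossing}
Suppose that $s_a=s_{a'}=\sigma$ is the only equality among the entries of $s$. Let $p\in\Sp D(s)$ with $(s,b)$ admissible, and let $p$ lie over $\La$. Then $t-\sigma$ kills the $\sigma$-primary part of $A/\La_{\beta_{a'}}$.
\end{theorem}
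\begin{proof}
For parameters near $s$, separate the part of each $A/\La_j$ supported near $\sigma$ from the rest. A point of $Q_w$ or of $Q_{w'}$ then consists of hyperplanes for the other $k-2$ arcs, together with a chain
\[
A\supset B\supset C\subset B'\subset A.
\]
Here $A/C$ is the part of $A/\La_{\beta_{a'}}$ near $\sigma$. It has characteristic polynomial $(t-s_a)(t-s_{a'})$.

On the open set where $A/C$ is cyclic, $C$ determines $B$ and $B'$. Indeed $B=C+(t-s_a)A$, while $B'=C+(t-s_{a'})A$ for $w$ and $B'=B$ for $w'$. The possible $C$ are the kernels of surjections
\[
A\longrightarrow\BC[t]/\big((t-s_a)(t-s_{a'})\big).
\]
They form a smooth family with irreducible fibres over the $(s_a,s_{a'})$-plane. All of them occur, since they do when $s_a\neq s_{a'}$.

So the cyclic loci of $Q_w(s)$ and $Q_{w'}(s)$ are the same set $O$, and both $Q_w$ and $Q_{w'}$ are smooth over $\BC^k$ along it. By Proposition \ref{prop:spec}(2) and \eqref{eq:D}, $m_{D(s)}=0$ on a dense open subset of the preimage of $O$. This preimage is open in $\Sp M_w(s)$, and $\Sp D(s)$ has pure dimension $r$. Hence $\Sp D(s)$ does not meet it. Finally, a non-cyclic module of length two supported at $\sigma$ is killed by $t-\sigma$.
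\end{proof}

\section{Simple modules with large eigenspaces}\label{sec:main}
\begin{theorem}\label{thm:main}
Let $N\geq3$, let $x$ be a regular twist or the periodic one, and let $k\geq5$. There is a finite-dimensional simple $Y(\gl_N)$-module containing $k-3$ linearly independent eigenvectors of $\Be(x)$ with the same weight and the same eigenvalues. In the periodic case these vectors are $\gl_N$-singular.
\end{theorem}

\subsection{The polygon.}
From now on $w$ is the matching with arcs
\[
(\beta_0,\gamma_0)=(1,2k-2),\qquad(\beta_{k-1},\gamma_{k-1})=(3,2k),\qquad(\beta_a,\gamma_a)=(2a,2a+3)\quad(1\leq a\leq k-2).
\]
It has $k$ crossings, numbered $0\leq i<k$ in the table below. Let $w_i$ and $D_i(s)$ be the matching and the family obtained from the $i$-th crossing.

To the lattices \eqref{eq:chain} add $K=A_0\cap A_{k-1}$. Let $\widetilde Q$ be the closure of the resulting points $(s,\La,K)$. It is projective over the $s$-space and maps onto $Q_w$. Each crossing gives a \emph{square} of inclusions of colength one: a top lattice contains two sides, and both sides contain a bottom lattice.
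\[
\begin{array}{c|c|c|c|c|c}
i&\text{arcs}&\text{top}&\text{sides}&\text{bottom}&\text{relation on }Q_{w_i}\\ \hline
0&0,\ k-1&A&\La_1,\ \La_{2k-1}&K&\La_1=\La_{2k-1}\\
1&1,\ k-1&\La_1&\La_2,\ K&\La_3&\La_2\subset\La_{2k-1}\\
2\leq i\leq k-2&i-1,\ i&K&\La_{2i-1},\ \La_{2i+1}&\La_{2i}&\La_{2i-1}=\La_{2i+1}\\
k-1&0,\ k-2&\La_{2k-1}&\La_{2k-2},\ K&\La_{2k-3}&\La_{2k-2}\subset\La_1
\end{array}
\]
All entries are read off from \eqref{eq:chain} and pass to the closures. At $s=0$, call a square \emph{split} if $t$ maps its top into its bottom. A square with distinct sides is split, because its bottom is then the intersection of two hyperplanes of the top at $0$.

We use three sets of chains at $s=0$.
\begin{itemize}
\item $Z^\circ\subset Q_w(0)$ is the open set where all $k$ relations in the last column fail.
\item $Z_0\subset Q_w(0)$ is the closed set where $\La_1=\La_{2k-1}$ and $\La_3=\La_5=\dots=\La_{2k-3}$.
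\item $Z_1$ is the image, under forgetting $K$, of the variety $\widetilde Z$ of all pairs $(\La,K)$ with quotients supported at $0$ that form $k$ split squares as in the table.
\end{itemize}

\begin{lem}\label{lem:open}
$Z^\circ$ is non-empty, irreducible and contained in $Z_1$. The map $Q_w\to\BC^k$ is smooth along it.
\end{lem}
\begin{proof}
Consider the open subset of $Q_w$ where the $k$ relations fail. There $K=\La_1\cap\La_{2k-1}$, and every square has distinct sides, so each bottom is the intersection of its sides. Its points are obtained by the following successive choices.
\begin{itemize}
\item Choose hyperplanes $\La_1,\La_{2k-1}$ of $A$ at $s_0,s_{k-1}$. They determine $K$.
\item Choose a hyperplane $\La_2$ of $\La_1$ at $s_1$, and a hyperplane $\La_{2k-2}$ of $\La_{2k-1}$ at $s_{k-2}$. They determine $\La_3$ and $\La_{2k-3}$.
\item Choose hyperplanes $\La_{2a+1}$ of $K$ at $s_a$, for $2\leq a\leq k-3$. They determine the remaining lattices.
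\end{itemize}
The choices with distinct sides form an irreducible variety, smooth over $\BC^k$, with non-empty irreducible fibres. For distinct $s_a$ they have the form \eqref{eq:chain}, so they all lie in $Q_w$. At $s=0$ all the squares are split.
\end{proof}

\begin{prop}\label{prop:L}
$M_w(0)$ has a composition factor $L$ with the following properties, over admissible $(0,b)$.
\begin{itemize}
\item[(1)] $\Sp L$ contains the preimage of $Z^\circ$, with multiplicity $1$ at its general points.
\item[(2)] Every point of $\Sp L$ lies over $Z_1\cup Z_0$.
\end{itemize}
\end{prop}
\begin{proof}
The preimage of $Z^\circ$ is irreducible, and it is non-empty by Lemma \ref{lem:generic}. By Lemma \ref{lem:open} and Proposition \ref{prop:spec}, its general points have multiplicity $1$ in $M_w(0)$. So exactly one composition factor $L$ contains it in its spectrum. This gives (1).

By the last column of the table and Proposition \ref{prop:spec}(1), this preimage does not meet $\Sp M_{w_i}(0)$. So $L$ is not a composition factor of $M_{w_i}(0)$. By \eqref{eq:D}, it is a composition factor of $D_i(0)$ for every $i$.

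Let $s$ be a general point of the hyperplane $s_a=s_{a'}=\sigma$ of the $i$-th crossing. At any point of $\widetilde Q$ over $s$, the quotient of the $i$-th top by the $i$-th bottom is isomorphic to the $\sigma$-primary part of $A/\La_{\beta_{a'}}$. To see this, note that the quotient is supported at $\sigma$, that the top agrees with $A$ at $\sigma$, and that the bottom agrees with $\La_{\beta_{a'}}$ at $\sigma$. By Theorem \ref{thm:crossing}, $t-\sigma$ kills this quotient over $\Sp D_i(s)$.

This is a closed condition on $\widetilde Q$, which is proper over $Q_w$. Lemma \ref{lem:family} lets us pass to the limit $s\to0$. So if $p\in\Sp L$ lies over $\La$, then for each $i$ there is a point $(0,\La,K_i)\in\widetilde Q$ whose $i$-th square is split.

Suppose that $\La\notin Z_0$. If $\La_1\neq\La_{2k-1}$, every $K_i$ equals $\La_1\cap\La_{2k-1}$. Otherwise two of $\La_3,\La_5,\dots,\La_{2k-3}$ differ, and every $K_i$ equals their sum. In both cases one lattice $K$ makes all the squares split, so $\La\in Z_1$.
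\end{proof}

Fix a hyperplane $H$ of $A$ at $0$. Let $\La^*$ be a chain with
\[
\La_1=\La_{2k-1}=H,\qquad \La_3=\La_5=\dots=\La_{2k-3}=tA,\qquad \La_4=\La_6=\dots=\La_{2k-4}=tH,
\]
and with $\La_2,\La_{2k-2}$ any lattices strictly between $tA$ and $H$. The next proposition is proved in Appendix \ref{sec:app}.

\begin{prop}\label{prop:local}
The chain $\La^*$ lies in $Z_1$, and the following hold near it.
\begin{itemize}
\item[(1)] $Z_1$ is the closure of $Z^\circ$. The subset $Z_1\cap Z_0$ has codimension at least $2$ in $Z_1$, and its complement is smooth.
\item[(2)] Let $Y\to Z_1$ be a smooth morphism, and let $y\in Y$ lie over $\La^*$. Let $j:Y^\circ\to Y$ be the inclusion of the preimage of $Z_1\setminus Z_0$. If $\CN$ is a line bundle on $Y^\circ$ with $\CN^{\otimes2}\cong\omega_{Y^\circ}$, then the fibre of $j_*\CN$ at $y$ has dimension at least $k-3$.
\end{itemize}
\end{prop}

\subsection{Proof of Theorem \ref{thm:main} for $N=3$.}
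By Proposition \ref{prop:local}(1), $\La^*\in Q_w(0)$. By Lemma \ref{lem:generic}, choose $p^*$ over $\La^*$ whose roots $b_i^*$ are not integers and are distinct modulo $\BZ$. The Drinfeld polynomials of $L$ have integer roots. So
\[
E=L\otimes V(b^*)
\]
is simple, by Lemma \ref{lem:simple}.

Let $T\subset\BC^r$ be a small Zariski neighbourhood of $b^*$. Over $T$ the pair $(0,b)$ is admissible, and the family $L\otimes V(b)$ is generated by its highest weight vector and has a non-degenerate contravariant form. The spaces $(L\otimes V(b))[\lambda]$ form a coherent sheaf $\CM$ on $\Omega\times T$, which is finite and locally free over $T$. So $\CM$ is Cohen--Macaulay of dimension $r$. The Bethe algebra is self-adjoint, so duality for the projection to $T$ gives
\begin{equation}\label{eq:dual}
\CM\cong\mathcal{E}xt^d(\CM,\omega_{\Omega\times T}).
\end{equation}

We work near $y=(p^*,b^*)$. Let $Y$ be the reduced variety of pairs $(p,b)$ with $W_p=W_{w,0}\prod_i(u-b_i)$ and $p$ lying over $Z_1$. By Lemma \ref{lem:bundle}, and since the $b_i$ are distinct, $Y\to Z_1$ is smooth. Define $j:Y^\circ\to Y$ as in Proposition \ref{prop:local}.

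By Propositions \ref{prop:L} and \ref{prop:local}(1), the support of $\CM$ is the union of $Y$ and a closed set lying over $Z_0$. Also $\CM$ has length $1$ at the generic points of $Y$. The set $Y\setminus Y^\circ$ has codimension at least $2$ in the support, so $\CM$ is the direct image of its restriction to the complement of that set. On the complement, $Y^\circ$ is open and closed in the support. Therefore $j_*\CN$ is a direct summand of $\CM$, where $\CN=\CM|_{Y^\circ}$.

The sheaf $\CN$ has generic length $1$ and no embedded points, so it is an $\CO_{Y^\circ}$-module. It is maximal Cohen--Macaulay of rank one on a smooth variety, so it is a line bundle. By \eqref{eq:dual}, $\CN\cong\CN^{-1}\otimes\omega_{Y^\circ}$. Proposition \ref{prop:local}(2) now shows that the fibre of $\CM$ at $y$ has dimension at least $k-3$.

This fibre is the largest quotient of $E[\lambda]$ on which $\Be(x)$ acts by the character $p^*$. The contravariant form identifies its dual with the $p^*$-eigenspace in $E[\lambda]$. \hfill$\Box$

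\subsection{Proof of Theorem \ref{thm:main} for $N>3$.}\label{sec:higher}
Take the $Y(\gl_3)$-module $E$ above for the twist $(x_1,x_2,x_3)$, and let $(\nu_1(u),\nu_2(u),\nu_3(u))$ be its highest weight. Let $E'$ be the simple $Y(\gl_N)$-module of highest weight $(\nu_1(u),\nu_2(u),\nu_3(u),\dots,\nu_3(u))$. It is finite-dimensional by Drinfeld's criterion.

Let $E^+\subseteq E'$ be the $Y(\gl_3)$-submodule generated by the highest weight vector. For $n>3$ and $i<n$, the series $T_{in}(u)$ kills $E^+$ for reasons of weight. The defining relations then show that $T_{nn}(u)$ acts on $E^+$ as $\nu_3(u)$. A highest weight vector for $Y(\gl_3)$ in $E^+$ is thus one for $Y(\gl_N)$, so $E^+\cong E$. Likewise, $\gl_3$-singular vectors in $E^+$ are $\gl_N$-singular.

Put $I'=I\cap\{1,2,3\}$. The definition of the minors gives
\[
t^I_I(u)=t^{I'}_{I'}(u)\prod_{n=|I'|}^{|I|-1}\nu_3(u-n)\qquad\text{on }E^+.
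\]
So $\Be(x)$ acts on $E^+$ through the Bethe algebra of $Y(\gl_3)$, and the eigenvectors found above have the required properties. \hfill$\Box$

\begin{rem}\label{rem:two}
For $N=2$, (PI) follows from \cite{MTV2}. Up to a one-dimensional factor, a simple module $E$ is a quotient of a highest weight module $V(b)$ as in Theorem \ref{thm:MTV}. So $E[\lambda]$ is a cyclic $\Be(x)$-module. It is self-dual by the contravariant form, so the image of $\Be(x)$ is Frobenius. In the regular case, non-dominant weights are reached by exchanging $x_1$ and $x_2$. Different weights have disjoint spectra, since \eqref{eq:diff} determines the degrees of the $p_n$.
\end{rem}

The parameters $b^*$ are special: they are chosen so that the spectrum meets the singular point. Theorem \ref{thm:main} therefore does not conflict with the results for generic parameters quoted in the introduction. We make no claim about quantum affine algebras or super Yangians.

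\appendix
\section{Proof of Proposition \ref{prop:local}}\label{sec:app}
The group $GL_3$ acts transitively on the hyperplanes $\La_1$. On $\widetilde Z$, the lattices $\La_2$ and $\La_{2k-2}$ are arbitrary lines in the planes $\La_1/\La_3$ and $\La_{2k-1}/\La_{2k-3}$. Fix $\La_1=H$ and forget these two lattices. We obtain a proper map $\pi:\widetilde X\to X$. Zariski-locally on $Z_1$, the map $\widetilde Z\to Z_1$ is the product of $\pi$ with a smooth variety.

As a first step we put coordinates on $\widetilde X$. Write $H=U\oplus tA$ with $U\subset\BC^3$ a plane. Fix $e\in\BC^3\setminus U$ and a volume form on $U$. The square $i=0$ is split exactly when $tA\subset K$. So $K=\BC v\oplus tA$ for a point $[v]$ of $\BP(U)=\BP^1$.

Given $K$, consider the following points and lines in the projective plane $\BP(K/tK)$:
\begin{gather*}
P_1=t\La_1,\qquad P_i=\La_{2i}\quad(2\leq i\leq k-2),\qquad P_{k-1}=t\La_{2k-1},\\
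l_0=tA,\qquad l_i=\La_{2i+1}\quad(1\leq i\leq k-2).
\end{gather*}
The remaining conditions defining $\widetilde Z$ say exactly that these form a closed polygon. That is, $P_i,P_{i+1}\in l_i$ for $1\leq i\leq k-2$, and $P_{k-1},P_1\in l_0$.

Choose $v'\in U$ with $\det(v,v')=1$. Then $tv',te,v$ is a basis of $K/tK$. Give the point $[tv'+\xi\,te+\eta\,v]$ the affine coordinates $(\xi,\eta)$. Then $P_1$ is the origin and $l_0$ is the axis $\eta=0$. Let $\widetilde X'\subset\widetilde X$ be the open set where all $P_i$ lie in this chart and no $l_i$ is vertical. Let $\xi_i$ be the abscissa of $P_i$, so that $\xi_1=0$, and let $\mu_i$ be the slope of $l_i$. The polygon closes if and only if
\begin{equation}\label{eq:quadric}
\sum_{i=1}^{k-2}\mu_i(\xi_{i+1}-\xi_i)=0.
\end{equation}
This is a non-degenerate quadric in the $2k-4$ variables $\mu_1,\dots,\mu_{k-2},\xi_2,\dots,\xi_{k-1}$.

Replacing $v$ by $\kappa v$ multiplies $\xi$ by $\kappa^{-1}$ and $\eta$ by $\kappa^{-2}$, so it multiplies each $\mu_i$ by $\kappa^{-1}$. Thus $\widetilde X'$ is the hypersurface in the total space of $\CO(-1)^{\oplus(2k-4)}$ over $\BP^1$ defined by \eqref{eq:quadric}, which is a section of the pull-back of $\CO(-2)$. It is irreducible and normal, of dimension $2k-4$. Its singular locus is the zero section $C$, of codimension $2k-5\geq5$. By adjunction,
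\begin{equation}\label{eq:degree}
\deg\omega_{\widetilde X'}\big|_C=-2+(2k-4)-2=2k-8.
\end{equation}
The fibre of $\pi$ over $\La^*$ is $C$. Since $\pi$ is proper, we may shrink $X$ around this point and assume that $\widetilde X\subseteq\widetilde X'$.

As a second step we prove (1). At a general point of $\widetilde X$ we have $\xi_{k-1}\neq0$, and consecutive slopes $\mu_i$ differ. With general $\La_2$ and $\La_{2k-2}$, every square then has distinct sides. By the proof of Lemma \ref{lem:open}, such chains lie in $Z^\circ$. So $Z^\circ$ is dense in $Z_1$ near $\La^*$.

The preimage of $Z_0$ in $\widetilde X$ is given by $\xi_{k-1}=0$ and $\mu_1=\dots=\mu_{k-2}$. It contains $C$ and has dimension $k-1$, so its codimension is $k-3\geq2$. Outside it, $K$ is an intersection or a sum of two of the $\La_j$, as in the proof of Proposition \ref{prop:L}. So $\pi$ is an isomorphism there. This proves (1).

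As the last step we prove (2). Near $y$ we have a smooth map $Y\to X$. Put $\widetilde Y=Y\times_X\widetilde X$, and write $\pi:\widetilde Y\to Y$ again for the projection. Its fibre over $y$ is a copy of $C$. We view $Y^\circ$ as an open subset of $\widetilde Y$, with complement of codimension at least $2$.

The variety $\widetilde Y$ is a local complete intersection, regular in codimension $3$. By Grothendieck's theorem \cite[XI, Corollaire 3.14]{SGA} it is locally factorial. So $\CN$ extends to a line bundle $\CL$ on $\widetilde Y$. By normality,
\[
\CL^{\otimes2}\cong\omega_{\widetilde Y},\qquad \pi_*\CL=j_*\CN.
\]
The relative cotangent bundle of $\widetilde Y\to\widetilde X$ is pulled back from $Y$, so it is trivial on $C$. By \eqref{eq:degree}, $\CL|_C\cong\CO(k-4)$.

Let $\mathcal I$ be the ideal of $C$ in $\widetilde Y$. The sheaf $\mathcal I/\mathcal I^2$ is an extension of a trivial bundle by $\CO(1)^{\oplus(2k-4)}$. Each $\mathcal I^n/\mathcal I^{n+1}$ is a quotient of one of its symmetric powers, so
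\[
H^1(C,\CL\otimes\mathcal I^n/\mathcal I^{n+1})=0\qquad(n\geq0).
\]
By the theorem on formal functions \cite[III.11.1]{Ha}, the completed stalk of $\pi_*\CL$ at $y$ maps onto $H^0(C,\CO(k-4))$. This map factors through the fibre of $\pi_*\CL$ at $y$, and its target has dimension $k-3$. \hfill$\Box$

\end{document}
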